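\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\calA{{\mathcal A}} \def\calZ{{\mathcal Z}}
\def\grm{{\mathfrak m}} \def\grM{{\mathfrak M}}
\def\bfh{{\mathbf h}} \def\dbZ{{\mathbb Z}}
\def\Etil{\widetilde{E}} \def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Greedy selection and slim exceptional sets]{Greedy selection and slim
exceptional sets:\\ the asymptotic formula for seven cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawada and Wooley proved that the asymptotic formula for sums of seven cubes
fails for only $O(N^{1/3+\eps})$ integers up to $N$. We give a simpler proof of
their theorem, with the same dependence on the permitted error. A greedy
selection and the pigeonhole principle replace Davenport's mean value estimate,
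and Hua's eighth moment is not needed.
\end{abstract}
\maketitle

\section{Introduction}
Bessel's inequality bounds an exceptional set by attaching orthogonal functions
to its members. Wooley's method of slim exceptional sets \cite{Woo2002,Woo2003}
does better by multiplying these functions by a Weyl sum. Orthogonality is then
lost, and the cross terms are controlled by a mean value estimate involving the
whole exceptional set. For seven cubes, Kawada and Wooley \cite{KW} draw this
estimate from a method of Davenport \cite{Dav1942}. The purpose of this note is
to show that one can do without it. We discard the exceptions that spoil
orthogonality, and count them by the pigeonhole principle.

Let $R_{s,k}(n)$ count the solutions of $x_1^k+\dots+x_s^k=n$ in positive
integers. With $e(z)=e^{2\pi iz}$, the value predicted for it by the circle
method is
$$M_{s,k}(n)=\frac{\Gamma(1+1/k)^s}{\Gamma(s/k)}\,n^{s/k-1}
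\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^q
\Bigl(\frac1q\sum_{r=1}^qe(ar^k/q)\Bigr)^se(-an/q).$$
As in \cite{KW}, a positive function $\psi(t)$ is called {\it sedately
increasing} if it increases monotonically to infinity and is $O(t^\delta)$,
where $\delta>0$ is sufficiently small. Here $\delta$ will depend only on $s$
and $k$. Call $n$ {\it exceptional} if
$$|R_{s,k}(n)-M_{s,k}(n)|>n^{s/k-1}\psi(n)^{-1},$$
and let $\Etil_{s,k}(N;\psi)$ count the exceptional integers in $[1,N]$. In
\S\S2 and 3 we prove the main theorem of \cite{KW}.

\begin{theorem}[Kawada and Wooley]\label{thm1}
If $\psi$ is sedately increasing and $\eps>0$, then
$$\Etil_{7,3}(N;\psi)\ll N^{1/3+\eps}\psi(N)^4.$$
\end{theorem}

For slowly growing $\psi$, the exponent $1/2$ follows from work of Vaughan
\cite{Vau1986}, and Wooley \cite{Woo2002} reduced it to $4/9$. The only earlier
proof of Theorem \ref{thm1} known to us is that of \cite{KW}, which Parsell and
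Wooley \cite{PW} later adapted to Diophantine inequalities. It forms an
exponential sum $K$ over all $Z$ exceptions in $(N/2,N]$ and, with $f$ the cubic
Weyl sum of length $P=[N^{1/3}]$, rests on the two estimates
\begin{equation}\label{old}
\int_0^1|fK|^2\,d\alpha\ll PZ+P^{1/2+\eps}Z^{3/2},\qquad
\int_0^1|f|^8\,d\alpha\ll P^{5+\eps}.
\end{equation}
The first is imported from \cite[Lemma 6.1]{KWrel}, and comes from Davenport's
use of Cauchy's inequality over a thin set. The second is Hua's lemma. We
neither use nor prove either estimate. We quote only Weyl's inequality and the
textbook evaluation of the major arcs, both of which \cite{KW} also requires.
The rest consists of Parseval's identity, the divisor bound, the pigeonhole
principle and one application of Cauchy's inequality.

Several ingredients are borrowed. The factorisation (\ref{factor}), and its
combination with the divisor bound, are Davenport's \cite{Dav1942}. Translating
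an exceptional set by cubes before applying Cauchy's inequality is the idea of
\cite[Theorem 1.1]{KWrel}, and the bound in our Lemma \ref{lem} is implicit in
\cite{KW} (compare also \cite[Theorem 1.3(a)]{KWrel}). Choosing a maximal family
of nearly disjoint sets is familiar from the covering lemmas of Vitali and Ruzsa
\cite{Ruz1999}. Our contribution is to use such a choice in place of the first
estimate in (\ref{old}), and to observe that the second is superfluous.

The same selection works for higher powers. In \S4, which is not needed for
Theorem \ref{thm1}, we recover the general bound of \cite[\S2]{KW}.

\begin{theorem}[Kawada and Wooley]\label{thm2}
Let $k\ge4$ and $s=\frac34 2^k+l$, where $1\le l\le2^{k-3}$. If $\psi$ is
sedately increasing and $\eps>0$, then
$$\Etil_{s,k}(N;\psi)\ll N^{1-(1+l2^{3-k})/k+\eps}\psi(N)^4.$$
\end{theorem}

The cases $k=4,5$ are Theorems 1.2 and 1.3 of \cite{KW}. Theorems 1.4--1.6 of
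that paper concern $6\le k\le8$ and values of $s$ exceeding $k(k+1)$. In that
range the exceptional set is now known to be finite, as a consequence of the
work of Bourgain, Demeter and Guth \cite{BDG}.

Estimates containing $\eps$ are asserted for every $\eps>0$, so $\eps$ may change
from line to line. Implicit constants may depend on $\eps$, $s$, $k$ and $\psi$.
By the divisor bound we mean that a non-zero integer $d$ has $O(|d|^\eps)$
factorisations into a fixed number of integer factors.

\section{Translates of the cubes}
We first show that few translates of the cubes can each carry a large share of a
square-summable sequence.

\begin{lemma}\label{lem}
Let $P$ be a positive integer, and let $b:\dbZ\to[0,\infty)$ have
$L=\sum_m b(m)^2<\infty$. If $\calZ$ is a finite set of integers such that
\begin{equation}\label{large}
\sum_{1\le x\le P}b(n-x^3)\ge1\qquad(n\in\calZ),
\end{equation}
then $|\calZ|\le5PL+O(P^{1+\eps}L^2)$.
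\end{lemma}

\begin{proof}
Run through $\calZ$ in increasing order. {\it Keep} $n$ if the equation
\begin{equation}\label{rule}
n-a=(y+h)^3-y^3
\end{equation}
has at most $2P$ solutions $(a,h,y)$ with $a$ already kept and $1\le h,y\le P$.
Otherwise {\it discard} $n$. Let $\calA$ be the set of integers kept, and put
$A=|\calA|$.

We begin by bounding $A$. Let $\rho(m)$ count the representations $m=a-x^3$ with
$a\in\calA$ and $1\le x\le P$. Then $\sum_m\rho(m)^2$ counts the solutions of
$n-a=x^3-y^3$ with $n,a\in\calA$ and $1\le x,y\le P$. There are $PA$ solutions
with $n=a$. By the rule for keeping $n$ there are at most $2PA$ with $n>a$, and
there are equally many with $n<a$. Summing (\ref{large}) over $\calA$ and
applying Cauchy's inequality, we obtain
$$A^2\le\Bigl(\sum_m b(m)\rho(m)\Bigr)^2\le L\cdot5PA,$$
so that $A\le5PL$.

Now let $n$ be discarded, and list its solutions of (\ref{rule}). There are more
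than $2P$ of them, but only $P$ values of $h$. Hence more than $P$ of the
solutions $(a,h,y)$ repeat the value of $h$ in an earlier solution $(a',h,y')$.
Here $y\ne y'$, since $n$, $h$ and $y$ determine $a$, and subtraction gives
\begin{equation}\label{factor}
a'-a=3h(y-y')(y+y'+h)\ne0.
\end{equation}
Thus each discarded $n$ yields more than $P$ solutions $(a,a',h,y,y')$ of
(\ref{factor}), and each of these determines $n$ through (\ref{rule}). But
(\ref{factor}) has only $O(P^\eps A^2)$ solutions in all. Indeed, it forces
$0<|a'-a|\le9P^3$, so for given $a,a'\in\calA$ the divisor bound leaves
$O(P^\eps)$ choices for $h$, $y-y'$ and $y+y'+h$. The number of discarded
integers is therefore $O(P^{\eps-1}A^2)$, and this is $O(P^{1+\eps}L^2)$.
\end{proof}

\section{Sums of seven cubes}
In this section we deduce Theorem \ref{thm1}. The two standard results that we
need are stated for any $k\ge3$ and $s\ge\max\{5,k+1\}$, so that they also serve
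in \S4. Let $N$ be a large integer, and put
$$P=[N^{1/k}],\qquad f(\alpha)=\sum_{1\le x\le P}e(\alpha x^k).$$
Let $\grM$ consist of those $\alpha\in[0,1)$ for which
$|q\alpha-a|\le P/(2kN)$ for some coprime integers $a,q$ with
$1\le q\le P/(2k)$, and let $\grm=[0,1)\setminus\grM$. By
\cite[Theorem 4.4]{Vau1997}, there is a number $\delta_0=\delta_0(s,k)>0$ such
that
\begin{equation}\label{major}
\int_\grM f(\alpha)^se(-n\alpha)\,d\alpha=M_{s,k}(n)+O(N^{s/k-1-\delta_0})
\qquad(1\le n\le N).
\end{equation}
Weyl's inequality \cite[Lemma 2.4]{Vau1997} states that
$$f(\alpha)\ll P^{1+\eps}(q^{-1}+P^{-1}+qP^{-k})^{2^{1-k}}$$
whenever $(a,q)=1$ and $|q\alpha-a|\le1/q$. Dirichlet's theorem provides coprime
$a,q$ with $1\le q\le2kN/P$ and $|q\alpha-a|\le P/(2kN)$, and if $\alpha\in\grm$
then $q>P/(2k)$. Hence
\begin{equation}\label{weyl}
\sup_{\alpha\in\grm}|f(\alpha)|\ll P^{1-2^{1-k}+\eps}.
\end{equation}

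Suppose that $\psi(t)=O(t^\delta)$ with $\delta<\delta_0$, and let $\calZ$ be the
set of exceptional integers in $(N/2,N]$. When extended to $[0,1)$, the integral
in (\ref{major}) equals $R_{s,k}(n)$. Since $\psi(n)\le\psi(N)$, it follows for
large $N$ that
\begin{equation}\label{minor}
\Bigl|\int_\grm f(\alpha)^se(-n\alpha)\,d\alpha\Bigr|\ge T\quad(n\in\calZ),
\qquad\text{where}\quad T=\frac{P^{s-k}}{2^s\psi(N)}.
\end{equation}

Now take $k=3$ and $s=7$, and define
$$b(m)=T^{-1}\Bigl|\int_\grm f(\alpha)^6e(-m\alpha)\,d\alpha\Bigr|.$$
Writing out one factor $f(\alpha)$ in (\ref{minor}), we see from the triangle
inequality that (\ref{large}) holds. It remains to estimate $L$. Let $r(d)$ count
the solutions of $x^3-y^3=d$ with $1\le x,y\le P$. Then $r(0)=P$. For $d\ne0$ we
have $r(d)\ll P^\eps$, because $x-y$ divides $d$, and each value of $x-y$ allows
at most two values of $y$. Since $\sum_d r(d)=P^2$, this gives
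$$\int_0^1|f|^4\,d\alpha=\sum_d r(d)^2\ll P^{2+\eps}.$$
Parseval's identity and (\ref{weyl}) now yield
$$L=T^{-2}\int_\grm|f|^{12}\,d\alpha\ll T^{-2}(P^{3/4})^8P^{2+\eps}
\ll P^\eps\psi(N)^2.$$
By Lemma \ref{lem}, therefore, $|\calZ|\ll N^{1/3+\eps}\psi(N)^4$. Apply this
with $[2^{-i}N]$ in place of $N$, for $i=0,1,\dots$, until only $O(1)$ integers
remain. As $\psi$ is increasing, the sum of these bounds is
$O(N^{1/3+\eps}\psi(N)^4)$, and Theorem \ref{thm1} is proved.\qed

\section{Sums of higher powers}
We finish with Theorem \ref{thm2}, retaining the notation of \S3 as far as
(\ref{minor}). Put $j=k-2$ and $H=(2P)^j$. For $\bfh\in\dbZ^j$, let $I(\bfh)$ be
the set of integers $y$ such that $y+\sum_{i\in S}h_i\in[1,P]$ for every
$S\subseteq\{1,\dots,j\}$. This set is non-empty for at most $H$ vectors $\bfh$.
With $\sigma=h_1+\dots+h_j$, the iterated forward difference of $y^k$ with steps
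$h_1,\dots,h_j$ is
$$\Delta_\bfh(y)=\frac{k!}{24}\,h_1\cdots h_j
\bigl(3(2y+\sigma)^2+h_1^2+\dots+h_j^2\bigr),$$
as one sees by integrating the $j$th derivative $\frac12k!\,y^2$. Let $\kappa(d)$
count the pairs $(\bfh,y)$ with $y\in I(\bfh)$ and $\Delta_\bfh(y)=d$. Weyl
differencing \cite[Lemma 2.3 and its proof]{Vau1997} gives
\begin{equation}\label{diff}
|f(\alpha)|^{2^j}\le(2P)^{2^j-j-1}\sum_d\kappa(d)e(d\alpha).
\end{equation}
The sum on the right is real, so $\kappa(-d)=\kappa(d)$. Also $\kappa(0)\le jH$,
since $\Delta_\bfh(y)$ vanishes only when some $h_i$ does.

Run through $\calZ$ in increasing order, keeping $n$ if
$\sum_a\kappa(n-a)\le2H$, where $a$ ranges over the integers already kept. Let
$\calA$ be the set kept, and put $A=|\calA|$. By (\ref{minor}), there are complex
numbers $\eta_a$ of modulus $1$ such that
$K(\alpha)=\sum_{a\in\calA}\eta_ae(-a\alpha)$ satisfies
$\int_\grm f^sK\,d\alpha\ge AT$. From (\ref{diff}) and the selection rule,
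$$\int_0^1|f|^{2^j}|K|^2\,d\alpha
\le(2P)^{2^j-j-1}(\kappa(0)+4H)A\ll P^{2^j-1}A.$$
Here we do use Hua's lemma \cite[Lemma 2.5]{Vau1997}, which states that
$\int_0^1|f|^{2^k}d\alpha\ll P^{2^k-k+\eps}$. As $2s-2^j=2^k+2^{k-2}+2l$, it
combines with (\ref{weyl}) to give
$$\int_\grm|f|^{2s-2^j}\,d\alpha\ll P^{2s-2^j-k-1/2-l2^{2-k}+\eps}.$$
By Schwarz's inequality, $A^2T^2$ is at most the product of the last two
displayed integrals. Hence
\begin{equation}\label{kept}
A\ll P^{k-3/2-l2^{2-k}+\eps}\psi(N)^2.
\end{equation}

If $n$ is discarded, then $n-a=\Delta_\bfh(y)$ has more than $2H$ solutions with
$a\in\calA$, $a<n$ and $y\in I(\bfh)$. When they are listed, more than $H$ of
them repeat the value of $\bfh$ in an earlier solution $(a',\bfh,y')$, and then
$$a'-a=\tfrac12k!\,h_1\cdots h_j(y-y')(y+y'+\sigma).$$
No factor vanishes, because $n\ne a$, $y\ne y'$, and both $y$ and $y'+\sigma$ are
positive. The divisor bound allows only $O(P^\eps A^2)$ such tuples
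$(a,a',\bfh,y,y')$, and each determines $n$. The number of discarded integers is
therefore
$$\ll P^\eps A^2/H\ll P^{k-1-l2^{3-k}+\eps}\psi(N)^4.$$
Since $l\le2^{k-3}$, this bound dominates (\ref{kept}), and so it holds for
$|\calZ|$. Theorem \ref{thm2} follows by the summation that concluded \S3.\qed

\end{document}
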